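\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\psum}{\sideset{}{'}\sum}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Hecke Eigenvalues over Quadratic Polynomials]{A Short Proof of Average Cancellation for Hecke Eigenvalues over Quadratic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Creech proved that sums of Hecke eigenvalues over an irreducible quadratic polynomial have square root cancellation on average over the weights $|k-K|<K^\theta$, for any $1/3<\theta<1$. We give a short proof of this theorem. After the Petersson trace formula, we need only the recurrence and the differential equation for Bessel functions, the size of a quadratic Gauss sum, and the bound for a geometric series. The proof uses no oscillatory integrals, no Poisson summation, and only the trivial bound for an individual Kloosterman sum. It also allows a sharp cutoff and improves the dependence on the discriminant.
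\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\backslash\hh$ be an arithmetic hyperbolic surface, and let $f$ be a holomorphic Hecke form of weight $k$ on it, scaled so that
\[
\mu_f=|f(z)|^2y^k\frac{dxdy}{y^2}
\]
has total mass one. The mass equidistribution conjecture, a holomorphic counterpart of the conjecture of Rudnick and Sarnak \cite{RS}, predicts that $\mu_f$ tends to the normalized area measure as $k\to\infty$. On the modular surface, Luo and Sarnak \cite{LS} proved this for almost all forms with weight in an interval of length $K^{1/3+\epsilon}$ near $K$, and Holowinsky and Soundararajan \cite{HS} later proved it for all forms. On compact surfaces, Nelson \cite{Nel} reduced the conjecture to cancellation in the sums
\[
\sum_{r\geq 1}\lambda_f(|q(r)|)\psi\left(\frac rX\right),
\]
where $q$ is an irreducible quadratic polynomial. Creech \cite{Cre} showed that these sums have square root cancellation on average over $|k-K|<K^\theta$ when $\theta>1/3$, and applied this to the quantum variance of compact surfaces. Our aim is to give a simpler proof of his estimate.

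Similar estimates are known for reducible polynomials. The work of Luo and Sarnak concerns $q(r)=r(r+d)$, and Jung \cite{Jung} carried it over to Maass forms. The case $q(r)=r^2$ arises in the second moment of symmetric square $L$-functions, where Lam \cite{Lam} also obtained the exponent $1/3$. For Maass forms of level one, the exponent has been lowered to $1/5$ by Khan and Young \cite{KY} for $r^2$, and by Wang, Wang and Zhu \cite{WWZ} for $r(r+d)$, the latter with no loss in $d$. We do not reach such short intervals here.

The proofs in \cite{LS,Jung,KY,Cre,WWZ} share a plan, which is due to Luo and Sarnak. One applies a trace formula, writes the average of the Bessel functions as an oscillatory integral, and attaches the leading part of its phase to the Kloosterman sum. One then applies Poisson summation in two variables and treats the resulting integrals by stationary phase.

We keep the trace formula, the division of the moduli according to size, and the twisted Kloosterman sum with its finite Fourier expansion. The analysis is replaced by three elementary steps.
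\begin{enumerate}
\item The average over $k$ is used only to remove the large moduli. This follows from the three-term recurrence for $J_\nu$ by summation by parts (Proposition \ref{prop: tail}), which replaces \cite[Sections 2.4 and 2.5]{Cre}.
\item For the other moduli we treat one weight at a time, using the leading term of Debye's asymptotic formula. This comes directly from Bessel's equation (Proposition \ref{prop: Debye}), and replaces the Taylor expansions and stationary phase of \cite[Section 2.6]{Cre}.
\item We cut the remaining double sum into boxes on which the phase is nearly linear, and sum a geometric series in each box (Proposition \ref{prop: boxes}). The phase is convex, so different boxes have well separated slopes, and nothing more is needed. This step uses only two derivatives of the phase. It replaces the derivative bounds of all orders, the Poisson summation, and the second use of stationary phase in \cite[Sections 2.8 and 2.9]{Cre}.
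\end{enumerate}
We also shorten the arithmetic of \cite[Section 2.7]{Cre} by using a substitution from \cite[Lemma 5.3]{KY} and \cite[Theorem 4.1]{WWZ}. Since we need only an upper bound, there is no need to factor the modulus or to evaluate a Gauss sum.

We write $e(t)=e^{2\pi it}$ and $e_c(t)=e(t/c)$. The distance from a real number $t$ to the nearest integer is $\|t\|$, the divisor function is $\tau$, and $U\asymp V$ means $U\ll V\ll U$. The parameter $K$ is always sufficiently large, and $o(1)$ refers to $K\to\infty$. Implied constants may depend on $\theta,\epsilon,l$ and on the constants implied in the hypotheses. Any other dependence is shown by a subscript.

\subsection{Modular Forms, the Trace Formula, and Bessel Functions}\label{subsec: background}
We collect here the standard facts that we quote. For even $k$ and a nonzero form $f(z)=\sum_{n\geq1}a_f(n)e(nz)$ in $S_k(\Gamma_0(N))$, put
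\[
\rho_f(n)=\left(\frac{\Gamma(k-1)}{(4\pi n)^{k-1}}\right)^{1/2}\frac{a_f(n)}{\norm f},\qquad \norm f^2=\int_{\Gamma_0(N)\backslash\hh}|f(z)|^2y^k\frac{dxdy}{y^2}.
\]

\begin{thm}[Petersson Trace Formula, {\cite[Proposition 14.5]{IK}}]\label{thm: Petersson}
Let $k\geq4$ be even and let $H_k(\Gamma_0(N))$ be any orthogonal basis of $S_k(\Gamma_0(N))$. For $m,n\geq1$,
\[
\sum_{f\in H_k(\Gamma_0(N))}\rho_f(m)\overline{\rho_f(n)}=\delta_{m,n}+2\pi i^{k}\sum_{\substack{c\geq1\\N\mid c}}\frac{S(m,n;c)}{c}J_{k-1}\left(\frac{4\pi\sqrt{mn}}c\right).
\]
\end{thm}

Here $S(m,n;c)$ is the sum of $e_c(am+\overline an)$ over the reduced classes $a$ modulo $c$. It is real, and $|S(m,n;c)|\leq c$.

A Hecke form is an eigenfunction of the operators $T_n$ with $(n,N)=1$. By \cite{AL}, each Hecke form comes from a unique newform of some level $M\mid N$, and the eigenspace belonging to that newform has dimension $\tau(N/M)$. We write $\lambda_f(n)$ and $L(s,\sym^2f)$ for the normalized Hecke eigenvalues and the symmetric square $L$-function of this newform. For a newform $f$ of level $M$, with its norm taken at level $M$, we have
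\begin{equation}\label{eq: weights}
\rho_f(n)=\rho_f(1)\lambda_f(n),\qquad |\rho_f(1)|^2\asymp_M\frac1{kL(1,\sym^2f)},
\end{equation}
the second relation being the Rankin--Selberg formula for the norm \cite[Section 5.12]{IK}.

Finally, for integers $\nu\geq1$ and real $x>0$, we have \cite[Chapters II and VII]{Wat}
\begin{equation}\label{eq: recurrence}
|J_\nu(x)|\leq1,\qquad J_\nu(x)=\frac x{2\nu}\bigl(J_{\nu-1}(x)+J_{\nu+1}(x)\bigr),
\end{equation}
and the function $y(x)=x^{1/2}J_\nu(x)$ satisfies
\begin{equation}\label{eq: ODE}
y''+\left(1-\frac{\nu^2}{x^2}\right)y=-\frac y{4x^2},\qquad \limsup_{x\to\infty}|y(x)|=\sqrt{2/\pi}.
\end{equation}

\subsection{Statements of the Theorems}
The following is the main theorem of \cite{Cre}. In it, $\norm\psi_{W^{T,\infty}}=\sum_{j=0}^T\sup|\psi^{(j)}|$.

\begin{thm}[{Creech \cite[Theorem 1.5]{Cre}}]\label{thm: Creech}
Fix $1/3<\theta<1$, $\epsilon>0$ and $l>1$, and let $0<\epsilon_0<\min\left\{\frac{3\theta-1}{20},\frac{1-\theta}2,\frac\epsilon{10}\right\}$. Suppose that $1\ll X\ll K$. Let $q(x)=Ax^2+Bx+C$ be an irreducible integer valued quadratic polynomial of discriminant $D$, with $A\ll X^{\epsilon_0}$, $B\ll X^{1/2}$ and $C\ll X^{1-\epsilon_0}$. Let $H_k(\Gamma_0(N))$ be an orthogonal basis of Hecke forms. There is a $T=T(\theta,\epsilon)$ such that, for every smooth $\psi$ supported in $(1/l,l)$,
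\[
\frac1X\sum_{|k-K|<K^\theta}\sum_{f\in H_k(\Gamma_0(N))}\frac1{kL(1,\sym^2f)}\Bigg|\sum_{r\geq1}\lambda_f(|q(r)|)\psi\left(\frac rX\right)\Bigg|^2\ll_N(1+|D|^{3/2})K^{\theta+\epsilon}\norm\psi^2_{W^{T,\infty}}.
\]
\end{thm}

We shall prove this with $T=1$ and with $|D|^{3/4}$ in place of $|D|^{3/2}$. It follows by partial summation from a bound with a sharp cutoff.

\begin{thm}\label{thm: sharp}
Fix $0<\theta<1$, $\epsilon>0$ and $l>1$, and suppose that $1\ll X\ll K$. Let $q(x)=Ax^2+Bx+C$ be an integer valued quadratic polynomial of discriminant $D$ which vanishes at no positive integer, with $A,B\ll X^{1/2}$ and $C\ll X$. Then for every interval $I\subset[X/l,lX]$,
\begin{equation}\label{eq: sharp}
\sum_{|k-K|<K^\theta}\sum_{f\in H_k(\Gamma_0(N))}\Bigg|\sum_{r\in I}\rho_f(|q(r)|)\Bigg|^2\ll XK^{\theta+\epsilon}\left(|A|+|D|^{3/4}+\frac{A^2X^2}{K^{1+3\theta}}\right),
\end{equation}
uniformly in $N$ and in the orthogonal bases $H_k(\Gamma_0(N))$.
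\end{thm}

\begin{remark}
In \cite[Theorem 1.3]{Cre} the trace formula is written, at every level, with $2\pi^2\lambda_f(m)\lambda_f(n)/(kL(1,\sym^2f))$ in place of $\rho_f(m)\overline{\rho_f(n)}$. If the summands in Theorem \ref{thm: Creech} are read according to that convention, then the theorem is our estimate \eqref{eq: smooth}, whose constant is independent of $N$. The dependence on $N$ enters only through \eqref{eq: weights}, when the weights are taken to be the actual $L$-values. Thus we prove the theorem under both readings.
\end{remark}

\subsection{Outline of the Paper}
Section \ref{sec: proof} proves Theorem \ref{thm: sharp}. We apply the trace formula in Section \ref{subsec: trace} and divide the moduli into three ranges in Section \ref{subsec: split}. These ranges are bounded in Sections \ref{subsec: tail}, \ref{subsec: small} and \ref{subsec: main}. The last range depends on three propositions, whose proofs are given in Sections \ref{subsec: Kloosterman}, \ref{subsec: derivatives} and \ref{subsec: boxes}. In Section \ref{sec: deduction} we deduce Theorem \ref{thm: Creech}.

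\section{The Mean Square with a Sharp Cutoff}\label{sec: proof}

Throughout this section we put
\[
G=K^\theta,\qquad\delta=\min\{\theta/2,\epsilon/4\}.
\]

\subsection{Applying the Trace Formula and the Diagonal Contribution}\label{subsec: trace}
Since $q$ is integer valued, $2A$, $2B$ and $C$ are integers. So $q(2x)$ and $q(2x-1)$ have integer coefficients. They have leading coefficient $4A$ and discriminant $4D$, and they satisfy the hypotheses of Theorem \ref{thm: sharp}. After splitting the sum over $r$ by parity, replacing $l$ by $2l$, and changing the sign of $q$ if necessary, we may therefore assume that
\[
q\in\zz[x]\qquad\text{and}\qquad A\geq1.
\]

Fix a smooth function $g_0\geq0$ which is supported in $[-2,2]$ and equals $1$ on $[-1,1]$, and let $g(t)=g_0((t-K)/G)$. We enlarge the left side of \eqref{eq: sharp} by summing over all even $k$ with the weight $g(k)$. Opening the square and applying Theorem \ref{thm: Petersson} gives $\Dcal+\Ocal$, where
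\[
\Dcal=\sum_{2\mid k}g(k)\sum_{\substack{r,s\in I\\|q(r)|=|q(s)|}}1,\qquad \Ocal=2\pi\sum_{\substack{c\geq 1\\N\mid c}}\sum_{2\mid k}g(k)i^kR_k(c),
\]
and
\[
R_k(c)=\sum_{r,s\in I}\frac{S(|q(r)|,|q(s)|;c)}cJ_{k-1}(x),\qquad x=\frac{4\pi\sqrt{|q(r)q(s)|}}c.
\]
Each $r$ in the diagonal term determines $s$ up to four choices, so
\begin{equation}\label{eq: diagonal}
\Dcal\ll GX.
\end{equation}

\subsection{Dividing the Off-Diagonal Contribution}\label{subsec: split}
Put
\[
Y=\frac{AX^2}c,\qquad c_0=K^\delta\bigl(A+|D|^{1/2}\bigr),\qquad c_1=K^\delta\frac{AX^2}{KG}.
\]
The hypotheses give $x\ll Y$ and $c_1\ll K^2$. We write $\Ocal=\Ocal_{tail}+\Ocal_{small}+\Ocal_{main}$, where the three terms collect the moduli with
\[
c>c_1,\qquad c\leq\min\{c_0,c_1\},\qquad c_0<c\leq c_1
\]
respectively. Each modulus will be estimated separately, so the condition $N\mid c$ plays no further role.

\subsection{Contribution of the Tail}\label{subsec: tail}
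It is well known that the sum over $k$ is negligible when $x$ is somewhat smaller than $KG$. This is usually derived from an integral formula for the sum (see \cite[Section 5.5]{Iwa} and \cite{LS}). We derive it from the recurrence.

\begin{prop}\label{prop: tail}
For all $x>0$ and every fixed integer $j\geq0$,
\[
\sum_{2\mid k}g(k)i^kJ_{k-1}(x)\ll_jG\left(\frac x{KG}\right)^j.
\]
\end{prop}

\begin{proof}
The left side is the real part of $\Bcal(g)=\sum_{k\in\zz}g(k)i^kJ_{k-1}(x)$. We use only that $g$ is supported where $t-K\ll G$ and that $g^{(n)}\ll_nG^{-n}$ for all $n\geq0$. Let $h(t)=g(t)/(t-1)$. By \eqref{eq: recurrence} and a shift of the index,
\[
\Bcal(g)=\frac x2\sum_kh(k)i^k\bigl(J_{k-2}(x)+J_k(x)\bigr)=\frac{ix}{2KG}\Bcal(g_1),\qquad g_1(t)=KG\bigl(h(t+1)-h(t-1)\bigr).
\]
Since $h^{(n+1)}\ll_nK^{-1}G^{-n-1}$, the function $g_1$ has the same two properties as $g$. We apply this identity $j$ times, and bound the final sum by $O_j(G)$ using $|J_{k-1}(x)|\leq1$.
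\end{proof}

In our sum $x/(KG)\ll K^{-\delta}c_1/c$. Taking $j\geq3/\delta$ and bounding the Kloosterman sums trivially, we obtain
\begin{equation}\label{eq: tail}
\Ocal_{tail}\ll GX^2K^{-j\delta}\sum_{c>c_1}\left(\frac{c_1}c\right)^j\ll GX^2K^{-3}(1+c_1)\ll GX.
\end{equation}

\subsection{Contribution of the Small Moduli}\label{subsec: small}
If $c_1<1$, there are no other moduli and the theorem is proved. So assume that $c_1\geq1$. Then $AX^2\geq K$, and hence $X\gg K^{2/5}$. In particular $X$ is large, so $q(r)$ is positive and $q(r)\asymp AX^2$ on $[X/l,lX]$. For the remaining moduli $c\leq c_1$, and for $k$ in the support of $g$, we therefore have
\begin{equation}\label{eq: sizes}
x\asymp Y\geq K^{1+\delta},\qquad \nu:=k-1=(1+o(1))K.
\end{equation}
In this range we can use the leading term of Debye's formula. For completeness we include the usual Liouville--Green argument; see \cite[Chapter 6]{Olv} for the method and \cite{Kra} for versions with explicit constants.

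\begin{prop}\label{prop: Debye}
Let $\nu\geq1$ be an integer and let $\omega(x)=x\sqrt{1-\nu^2/x^2}+\nu\arcsin(\nu/x)$. There is a complex number $\alpha_\nu$ with $|\alpha_\nu|=\sqrt{2/\pi}$ such that, for $x\geq2\nu$,
\[
J_\nu(x)=\re\left(\alpha_\nu(x^2-\nu^2)^{-1/4}e^{i\omega(x)}\right)+O(x^{-3/2}).
\]
The implied constant is absolute.
\end{prop}

\begin{proof}
Let $p=\omega'=(1-\nu^2/x^2)^{1/2}$ and $z=p^{-1/2}e^{i\omega}$. For $x\geq 2\nu$ we have $|z|\asymp1$, and differentiation gives
\[
z''+p^2z=(p^{-1/2})''e^{i\omega}\ll x^{-2},\qquad \im(z\overline z')=-1.
\]
Put $y=x^{1/2}J_\nu(x)$ and $W=y\overline z'-y'\overline z$. The second relation shows that $y=\re(izW)$. The first, together with \eqref{eq: ODE}, shows that
\[
W'=y(\overline z''+p^2\overline z)-(y''+p^2y)\overline z\ll|y|x^{-2}\ll|W|x^{-2}.
\]
By Gronwall's inequality, $W$ has a limit $W_\infty$ at infinity and $W=W_\infty+O(|W_\infty|/x)$. Thus $y=\re(iW_\infty z)+O(|W_\infty|/x)$. Letting $x\to\infty$ and using \eqref{eq: ODE} again, we find that $|W_\infty|=\sqrt{2/\pi}$. Now take $\alpha_\nu=iW_\infty$ and divide by $x^{1/2}$.
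\end{proof}

As in \cite{Cre}, the smallest moduli are bounded trivially. Proposition \ref{prop: Debye} gives $J_\nu(x)\ll Y^{-1/2}$, so $R_k(c)\ll X^2Y^{-1/2}=X(c/A)^{1/2}$. Therefore
\begin{equation}\label{eq: small}
\Ocal_{small}\ll GXA^{-1/2}c_0^{3/2}\ll GXK^{2\delta}\bigl(A+|D|^{3/4}\bigr).
\end{equation}

\subsection{The Main Contribution}\label{subsec: main}
Fix $k$ in the support of $g$ and fix $c$ with $c_0<c\leq c_1$. Since $4Aq(r)=(2Ar+B)^2-D$, we can approximate $x$ by
\[
x_0=\frac{\pi(2Ar+B)(2As+B)}{Ac}=\frac{2\pi}c\bigl(2Ars+B(r+s)\bigr)+\frac{\pi B^2}{Ac}.
\]
Following \cite{LS} and \cite{Cre}, we attach this part of the phase to the Kloosterman sum. Define
\begin{gather*}
S_c(r,s)=S(q(r),q(s);c)\,e_c\bigl(2Ars+B(r+s)\bigr),\\
\phi(r,s)=\frac{\omega(x)-x_0}{2\pi},\qquad w(r,s)=Y^{1/2}(x^2-\nu^2)^{-1/4}.
\end{gather*}
Kloosterman sums are real, so Proposition \ref{prop: Debye} gives
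\begin{equation}\label{eq: after Debye}
R_k(c)\ll\frac1{cY^{1/2}}\Bigg|\sum_{r,s\in I}S_c(r,s)w(r,s)e(\phi(r,s))\Bigg|+X^2Y^{-3/2}.
\end{equation}
The phase $\phi$ will turn out to be nearly linear on boxes of side
\[
L=\frac{XY^{1/2}}K.
\]
From $c>A$ and \eqref{eq: sizes} we have $K\leq Y\leq X^2$, and so $1\leq Y/K\leq L\leq X^2/K\ll X$.

We now state the three propositions that bound \eqref{eq: after Debye}. The first replaces $S_c$ by additive characters.

\begin{prop}\label{prop: Kloosterman}
For every finitely supported function $F:\zz^2\to\cc$,
\[
\Bigg|\sum_{r,s}S_c(r,s)F(r,s)\Bigg|\leq(2Ac)^{1/2}\sum_{m\mid c}\frac1m\sum_{u,v\bmod m}\Bigg|\sum_{r,s}F(r,s)e_m(ur+vs)\Bigg|.
\]
\end{prop}

The second contains all that we need to know about $w$ and $\phi$.

\begin{prop}\label{prop: derivatives}
Throughout the square $[X/l,lX]^2$,
\begin{enumerate}
\item[(a)] the functions $w$, $Xw_r$, $Xw_s$ and $X^2w_{rs}$ are $O(1)$;
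\item[(b)] both eigenvalues of the Hessian of $\phi$ are positive and $\asymp L^{-2}$.
\end{enumerate}
\end{prop}

The third is a second derivative test which treats all of the characters modulo $m$ at once.

\begin{prop}\label{prop: boxes}
Let $1\leq L\ll X$, and let $w$ and $\phi$ be any smooth real functions on $[X/l,lX]^2$ satisfying \textup{(a)} and \textup{(b)}. Then for every integer $m\geq1$,
\[
\sum_{u,v\bmod m}\Bigg|\sum_{r,s\in I}w(r,s)e(\phi(r,s))e_m(ur+vs)\Bigg|\ll\left(L+\frac{mX}L\right)^2(\log2L)^2.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
We apply the three propositions to \eqref{eq: after Debye}. Since $(Ac)^{1/2}/(cY^{1/2})=1/X$, they give
\[
R_k(c)\ll\frac{(\log K)^2}X\sum_{m\mid c}\left(\frac{L^2}m+\frac{mX^2}{L^2}\right)+X^2Y^{-3/2}\ll\tau(c)(\log K)^2\left(\frac{L^2}X+\frac{cX}{L^2}\right)+X^2Y^{-3/2}.
\]
Using $L^2=AX^4/(cK^2)$ and $X\ll K$, we have
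\[
\frac{L^2}X\ll\frac{AX}c,\qquad\frac{cX}{L^2}=\frac{c^2K^2}{AX^3},\qquad X^2Y^{-3/2}=\frac{(c/A)^{3/2}}X\ll\frac{c^2K^2}{AX^3}.
\]
Summing over the $O(G)$ values of $k$ and over $c\leq c_1$, we find that
\begin{equation}\label{eq: main}
\Ocal_{main}\ll GK^\delta\left(AX+\frac{c_1^3K^2}{AX^3}\right)\ll GXK^{4\delta}\left(A+\frac{A^2X^2}{KG^3}\right).
\end{equation}
As $4\delta\leq\epsilon$, the theorem follows from \eqref{eq: diagonal}, \eqref{eq: tail}, \eqref{eq: small} and \eqref{eq: main}.
\end{proof}

\begin{remark}
The argument explains the exponent $1/3$. Suppose that $A\asymp1$ and $X\asymp K$, and ignore the factors $K^\delta$. The largest modulus is then $c=K/G$, and for it $L\asymp(KG)^{1/2}$. So $G\gg K^{1/3}$ is the condition that $L\gg c$, that is, that the phase is nearly linear over a full period of the Kloosterman sum.
\end{remark}

It remains to prove the three propositions.

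\subsection{The Twisted Kloosterman Sum}\label{subsec: Kloosterman}
The substitution below is the one used for $r^2$ in \cite[Lemma 5.3]{KY} and for $r(r+d)$ in \cite[Theorem 4.1]{WWZ}.

\begin{proof}[Proof of Proposition \ref{prop: Kloosterman}]
For $(a,c)=1$, let $P_a(n)=aAn^2+(a+1)Bn+(a+\overline a)C$. Expanding shows that
\[
aq(r)+\overline aq(s)+2Ars+B(r+s)\equiv P_a(r+\overline as)\pmod c.
\]
Write $e_c(P_a(n))=\sum_{u\bmod c}\gamma_a(u)e_c(un)$, where $\gamma_a(u)=c^{-1}\sum_{n\bmod c}e_c(P_a(n)-un)$. Squaring out this Gauss sum gives
\[
|\gamma_a(u)|^2\leq\frac1{c^2}\sum_{t\bmod c}\Bigg|\sum_{n\bmod c}e_c(2aAtn)\Bigg|=\frac{(2A,c)}c\leq\frac{2A}c.
\]
With the prime denoting a sum over reduced classes, we now have
\[
S_c(r,s)=\psum_{a\bmod c}\ \sum_{u\bmod c}\gamma_a(u)e_c(ur+\overline aus).
\]
A given character $e_c(ur+vs)$ appears here once for each reduced class $a$ with $av\equiv u\pmod c$. If it appears at all, then $(u,c)=(v,c)$. Call this common value $c/m$. The congruence then has at most $c/m$ solutions $a$, and the character has the form $e_m(u'r+v's)$. Its total coefficient is therefore at most $(c/m)(2A/c)^{1/2}=(2Ac)^{1/2}/m$ in absolute value. Multiplying by $F(r,s)$, summing, and applying the triangle inequality completes the proof.
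\end{proof}

\subsection{The Amplitude and the Phase}\label{subsec: derivatives}
We show that $\phi$ is close to a multiple of $1/(rs)$. The nondegeneracy of the corresponding Hessian is used for stationary phase in \cite[Sections 2.8 and 2.9]{Cre}, and its definiteness is used in the proof of \cite[Lemma 5.1]{WWZ}.

\begin{proof}[Proof of Proposition \ref{prop: derivatives}]
Allow $r$ and $s$ to be complex numbers within distance $X/(2l)$ of $[X/l,lX]$. Recall that $X$ is large, $B\ll X^{1/2}$ and $D\ll AX$. On this convex domain,
\[
x=x_0\left(1-\frac D{(2Ar+B)^2}\right)^{1/2}\left(1-\frac D{(2As+B)^2}\right)^{1/2}=x_0+O\left(\frac{|D|}{Ac}\right)
\]
is holomorphic, and $|x|\asymp|x_0|\asymp Y$. By \eqref{eq: sizes} we have $|x|,|x_0|\geq2\nu$. So $w$ is holomorphic and bounded there, and (a) follows from Cauchy's estimates.

For complex $|x|\geq2\nu$, the Laurent series of $\omega$ gives $\omega(x)=x+\nu^2/(2x)+O(\nu^4/|x|^3)$. Hence $\phi$ is also holomorphic, and
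\[
2\pi\phi(r,s)=\frac{\nu^2}{2x_0}+O\left(\frac{K^4}{Y^3}+\frac{|D|}{Ac}\right).
\]
Both error terms are $O(K^{-2\delta}K^2/Y)$. For the first this follows from \eqref{eq: sizes}. For the second, $c>c_0$ gives $|D|/(Ac)\leq K^{-2\delta}c/A=K^{-2\delta}X^2/Y$, and $X\ll K$. Since $K^2/Y=X^2/L^2$ and $x_0=(1+o(1))4\pi Yrs/X^2$, we conclude that
\[
\phi(r,s)=\frac{X^4}{16\pi^2L^2}\cdot\frac1{rs}+o\left(\frac{X^2}{L^2}\right)
\]
uniformly on the complex domain. By Cauchy's estimates, the Hessian of $\phi$ on $[X/l,lX]^2$ is
\[
\frac{X^4}{16\pi^2L^2r^3s^3}\begin{pmatrix}2s^2&rs\\rs&2r^2\end{pmatrix}+o(L^{-2}).
\]
The matrix shown has trace $2r^2+2s^2\asymp X^2$ and determinant $3r^2s^2\asymp X^4$. Both of its eigenvalues are therefore positive and $\asymp X^2$, which proves (b).
\end{proof}

\subsection{Summing over Boxes}\label{subsec: boxes}
For $m=1$, Proposition \ref{prop: boxes} is a form of van der Corput's second derivative test in two variables (compare \cite{Tit} and \cite{GK}), and cutting a sum into nearly linear pieces is a classical device in that subject. What matters for us is that the sum over $u$ and $v$ can be carried out inside each piece.

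\begin{proof}[Proof of Proposition \ref{prop: boxes}]
Cut $I$ into consecutive disjoint intervals of length $L$, the last of which may be shorter. This cuts $I\times I$ into boxes $Q$. Let $z_Q$ be the lower left corner of $Q$, and let $(\xi_Q,\eta_Q)=\nabla\phi(z_Q)$. By (b), the gradient of $\phi$ varies by $O(1/L)$ on $Q$. Together with (a) and $L\ll X$, this shows that
\[
V(r,s)=w(r,s)e\bigl(\phi(r,s)-\xi_Qr-\eta_Qs\bigr)
\]
satisfies $V,\,LV_r,\,LV_s,\,L^2V_{rs}\ll1$ on $Q$. A geometric series $\sum_re(tr)$ over an interval of length at most $L$ is $O(E(t))$, where
\[
E(t)=\frac L{1+L\|t\|}.
\]
So partial summation in $r$ and in $s$ removes the factor $V$ and gives
\[
\sum_{(r,s)\in Q}w(r,s)e(\phi(r,s))e_m(ur+vs)\ll E\left(\xi_Q+\frac um\right)E\left(\eta_Q+\frac vm\right).
\]
Summing over $u$, $v$ and $Q$, we see that the left side of the proposition is
\begin{equation}\label{eq: slopes}
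\ll\sum_QE_m(\xi_Q)E_m(\eta_Q),\qquad\text{where }E_m(t)=\sum_{u\bmod m}E\left(t+\frac um\right).
\end{equation}

We compare this sum with an integral. For points $z,z'$ of the square we have $\nabla\phi(z)-\nabla\phi(z')=H(z-z')$, where the matrix $H$ is the average of the Hessian along the segment joining them. By (b), $H$ is positive definite with eigenvalues $\asymp L^{-2}$. Hence
\[
|\nabla\phi(z)-\nabla\phi(z')|\asymp L^{-2}|z-z'|.
\]
Distinct corners $z_Q$ are at least $L$ and at most $O(X)$ apart. So the points $(\xi_Q,\eta_Q)$ are the centers of disjoint discs of radius $\asymp1/L$. As $1/L\ll X/L^2$, all of these discs lie in one square $U_1\times U_2$ of side $O(X/L^2)$.

The function $E$, and hence also $E_m$, changes by at most a bounded factor when its argument moves by $O(1/L)$. Each term of \eqref{eq: slopes} is thus bounded by a constant times the mean of $E_m(\xi)E_m(\eta)$ over its disc. It follows that
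\[
\sum_QE_m(\xi_Q)E_m(\eta_Q)\ll L^2\int_{U_1}E_m(\xi)\,d\xi\int_{U_2}E_m(\eta)\,d\eta.
\]
Finally, $E_m$ has period $1/m$, and its integral over one period is $\int_0^1E(t)\,dt\ll\log2L$. Each of the two integrals is therefore $\ll(1+mX/L^2)\log2L$, which gives the stated bound.
\end{proof}

This completes the proof of Theorem \ref{thm: sharp}.

\section{Smooth Sums of Hecke Eigenvalues}\label{sec: deduction}

\begin{proof}[Proof of Theorem \ref{thm: Creech}]
An irreducible quadratic has no integer zeros, and $0<\epsilon_0<1/10$. So $q$ satisfies the hypotheses of Theorem \ref{thm: sharp}. Since $\theta>1/3$, we have $X^2\ll K^{1+3\theta}$, and since $|A|\geq 1/2$ and $\epsilon_0<\epsilon/10$, we have $|A|\ll A^2\ll K^{\epsilon/5}$. With $\epsilon/2$ in place of $\epsilon$, the right side of \eqref{eq: sharp} is therefore $\ll(1+|D|^{3/4})XK^{\theta+\epsilon}$.

Now write
\[
\sum_{r\geq1}\rho_f(|q(r)|)\psi\left(\frac rX\right)=-\int_{1/l}^l\psi'(t)\sum_{X/l\leq r\leq tX}\rho_f(|q(r)|)\,dt.
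\]
We apply the Cauchy--Schwarz inequality to the integral, and then Theorem \ref{thm: sharp} for each $t$. This gives
\begin{equation}\label{eq: smooth}
\frac1X\sum_{|k-K|<K^\theta}\sum_{f\in H_k(\Gamma_0(N))}\Bigg|\sum_{r\geq1}\rho_f(|q(r)|)\psi\left(\frac rX\right)\Bigg|^2\ll(1+|D|^{3/4})K^{\theta+\epsilon}\norm\psi^2_{W^{1,\infty}},
\end{equation}
uniformly in the level and in the orthogonal bases.

To pass to Hecke eigenvalues, let $M\mid N$. The newforms of level $M$ are mutually orthogonal, so they form part of an orthogonal basis of $S_k(\Gamma_0(M))$. We apply \eqref{eq: smooth} at level $M$, discard the other basis elements, and use \eqref{eq: weights}. The result is
\[
\frac1X\sum_{|k-K|<K^\theta}\ \sum_{\substack{f\text{ newform of}\\\text{weight }k,\text{ level }M}}\frac1{kL(1,\sym^2f)}\Bigg|\sum_{r\geq1}\lambda_f(|q(r)|)\psi\left(\frac rX\right)\Bigg|^2\ll_M(1+|D|^{3/4})K^{\theta+\epsilon}\norm\psi^2_{W^{1,\infty}}.
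\]
Each newform of level $M$ accounts for exactly $\tau(N/M)$ members of a basis of Hecke forms of level $N$. Multiplying by $\tau(N/M)$ and summing over $M\mid N$ proves Theorem \ref{thm: Creech}, with $T=1$ and with $|D|^{3/4}$ in place of $|D|^{3/2}$.
\end{proof}

\end{document}
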